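\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\1}{\mathbf 1}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Superlinear stochastic heat equation]{Tails, moment explosion and spatial growth for the stochastic heat equation with logarithmically superlinear coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

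\begin{abstract}
We determine, with exact constants, the upper tail and the almost sure spatial growth of the solution to the one-dimensional stochastic heat equation with drift of order $a\,u\log u$ and noise coefficient of order $\lambda u(\log u)^{\kappa/4}$, where $0\le\kappa\le1$. In the critical case $\kappa=1$ the tail is a power law whose exponent depends on time. Without drift this exponent is $(1-e^{-\lambda^4t/12})^{-1/2}$, so every moment of order greater than one explodes at an explicit time, although the solution is global.
\end{abstract}

\maketitle

\section{Introduction}

We study the nonlinear stochastic heat equation
\begin{equation}\label{she}
\frac{\partial u}{\partial t}=\frac12\frac{\partial^2u}{\partial x^2}+b(u)+\sigma(u)\dot W,\qquad t\ge0,\quad x\in\R,\qquad u(0,\cdot)=1,
\end{equation}
where $\dot W$ is a space-time white noise and the coefficients may grow faster than linearly. The functions $b,\sigma:[0,\infty)\to\R$ vanish at $0$, $\sigma$ is positive on $(0,\infty)$, and there is a constant $L$ such that for $0\le z<z'$
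\begin{equation}\label{H1}
\frac{|b(z')-b(z)|}{z'-z}\le L\log(e+z'),\qquad
\frac{|\sigma(z')-\sigma(z)|}{z'-z}\le L\big(\log(e+z')\big)^{1/4}.
\end{equation}
Their behavior at infinity is described by three parameters $a\in\R$, $\lambda>0$ and $\kappa\in[0,1]$:
\begin{equation}\label{H2}
\lim_{z\to\infty}\frac{b(z)}{z\log z}=a,\qquad
\lim_{z\to\infty}\frac{\sigma(z)}{z(\log z)^{\kappa/4}}=\lambda .
\end{equation}
These assumptions are in force throughout the paper. The model case is $b(z)=az\log(1+z)$ and $\sigma(z)=\lambda z(\log(e+z))^{\kappa/4}$.

Two lines of work lead to this equation. The first concerns the height of the peaks of $u(t,\cdot)$ at a fixed time. Conus, Joseph and Khoshnevisan \cite{CJK} showed that it depends strongly on $\sigma$. When $b=0$, the maximum of $u(t,\cdot)$ over $[-R,R]$ is of order $(\log R)^{1/2}$ if $\sigma$ is bounded away from $0$ and $\infty$, while its logarithm is of order $(\log R)^{2/3}$ for the parabolic Anderson model $\sigma(z)=\lambda z$. X.~Chen \cite{Ch2} found the exact constant in the latter case, and L.~Chen and Xia \cite{CX} obtained bounds for sublinear $\sigma$.

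The second line concerns existence for superlinear coefficients. Dalang, Khoshnevisan and Zhang \cite{DKZ} constructed global solutions on an interval when $b(z)=O(z\log z)$ and $\sigma(z)=o(z(\log z)^{1/4})$. On the whole space, integrable initial data are treated in \cite{CH,CFHS} and bounded $\sigma$ in \cite{SZ}. The case of constant initial data was raised as a question in \cite{CH}. Very recently, Joseph and Ovhal \cite{JO} proved global existence on $\R$ for such data, with drift $z\log(1+z)$ and noise coefficients corresponding to $\kappa<1$. These works do not identify the size of the solution. To our knowledge, its tail and its spatial growth were unknown for every $\kappa>0$, and it was not known which moments are finite at the critical growth $\kappa=1$.

We answer these questions on the whole range $0\le\kappa\le1$. Set
\begin{equation}\label{defI}
r=\frac{3-\kappa}{2},\qquad
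\bar a=a-\frac{\lambda^4}{24}\1_{\{\kappa=1\}},\qquad
I(t)=\left(\frac{\lambda^4r^3}{12}\int_0^te^{2r\bar as}\,ds\right)^{-1/2}.
\end{equation}

\begin{theorem}\label{main}
Equation \eqref{she} has a unique global solution $u$ (see Proposition \ref{wp}). For every $t>0$ and $x\in\R$,
\begin{equation}\label{tail}
\lim_{h\to\infty}h^{-r}\log\PP\big(u(t,x)>e^h\big)=-I(t),
\end{equation}
and
\begin{equation}\label{space}
\lim_{R\to\infty}(\log R)^{-1/r}\log\Big(\max_{|x|\le R}u(t,x)\Big)=I(t)^{-1/r}\qquad\text{a.s.}
\end{equation}
\end{theorem}

For $\kappa=a=0$ the right-hand side of \eqref{space} is $\frac34(2\lambda^4t/3)^{1/3}$, the constant of \cite{Ch2}. At $\kappa=1$ the tail becomes a power law, and this has the following effect on the moments.

\begin{corollary}\label{moments}
Let $t>0$ and $x\in\R$.

\noindent\emph{(i)} If $\kappa<1$, all moments of $u(t,x)$ are finite and
\[
\lim_{m\to\infty}m^{-\frac{3-\kappa}{1-\kappa}}\log\E[u(t,x)^m]=\frac{1-\kappa}{3-\kappa}\,\big(rI(t)\big)^{-\frac2{1-\kappa}}.
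\]

\noindent\emph{(ii)} If $\kappa=1$, then $\E[u(t,x)^p]$ is finite for $0<p<I(t)$ and infinite for $p>I(t)$.
\end{corollary}

Thus the exponent $1/4$ of \cite{DKZ} is the exact threshold for the finiteness of all moments. For instance, if $\kappa=1$ and $a=0$, the moment of order $p>1$ explodes at time
\[
T_p=\frac{12}{\lambda^4}\log\frac{p^2}{p^2-1},
\qquad\text{and}\qquad
\max_{|x|\le R}u(t,x)=R^{\sqrt{1-e^{-\lambda^4t/12}}+o(1)}\quad\text{a.s.}
\]
For $\kappa=1$ there is also a transition at $a=\lambda^4/24$. Below this value, the moments of order less than $(1-24a/\lambda^4)^{1/2}$ are finite at all times. From this value on, every positive moment explodes in finite time. We do not decide the borderline case $p=I(t)$.

The proof has three parts.

\smallskip\noindent
\textit{(i) Frozen coefficients.} Truncate the coefficients at height $e^N$. While $u$ stays near a height $e^{BN}$, it behaves like a parabolic Anderson model with growth rate $aBN$ and noise intensity $\lambda(BN)^{\kappa/4}$. The moments of that model are known \cite{Ch1,Ch2,DT,GL}. We deduce that, over a short time $\delta$ and at speed $N^r$, the increment of $N^{-1}\log u$ has a logarithmic moment generating function close to $\delta\cH(B,\cdot)$, where
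\begin{equation}\label{ham}
\cH(B,p)=\bar aBp+\frac{\lambda^4}{24}B^\kappa p^3 .
\end{equation}

\smallskip\noindent
\textit{(ii) Tail estimate.} We iterate these short steps in the manner of Freidlin and Wentzell \cite{FW}. The cost of reaching height $e^{BN}$ at time $t$ is governed by the Hamilton--Jacobi equation
\begin{equation}\label{HJ}
\partial_t\Phi+\cH(B,\partial_B\Phi)=0,\qquad\text{which is solved by}\quad\Phi(t,B)=I(t)B^r .
\end{equation}
Indeed $\kappa+3(r-1)=r$, and \eqref{defI} gives $I'=-r\bar aI-\lambda^4r^3I^3/24$, with $I(0+)=\infty$.

\smallskip\noindent
\textit{(iii) Spatial behavior.} The tail estimate allows us to remove the truncation. We then pass from \eqref{tail} to \eqref{space} by localizing the noise and applying the Borel--Cantelli lemma, as in \cite{CJK,Ch2}.

\smallskip
Three difficulties are absent from the linear case. First, the moments of \eqref{she} have no Feynman--Kac formula, and we replace it by a comparison in the convex order. Second, when $\kappa=1$ the relevant moments have bounded real order, possibly less than one. We control local maxima in these moments through a Harnack-type inequality. Finally, the coefficients can be frozen only once the solution is large, so the lower bound needs a separate argument to leave bounded heights at a negligible cost.

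Section \ref{sec:eq} defines solutions and introduces the truncated equation. Section \ref{sec:lin} collects estimates for linear equations with random coefficients. Section \ref{sec:mom} establishes the moment asymptotics on short time intervals, and Section \ref{sec:proof} proves Theorem \ref{main} and Corollary \ref{moments}. A regularity estimate is given in the appendix.

\section{Nonlinear stochastic heat equation}\label{sec:eq}

In this section we fix the notion of solution and the scale on which we shall work.

\subsection{Notion of solution}
The noise $W$ is white with respect to a filtration $(\cF_t)$ satisfying the usual conditions, and stochastic integrals are those of Walsh \cite{Wa}. We write $G_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$ and $P_tf=G_t*f$. We use the notation $\|X\|_m=(\E|X|^m)^{1/m}$ for all $m>0$. When $m<1$, the triangle inequality holds up to a factor $2^{1/m}$. The letters $c,C$ denote positive constants that may change from line to line.

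\begin{definition}
A solution of \eqref{she} is a continuous, adapted, nonnegative random field $u$ with the following two properties. For each $T$, almost surely there is an $n$ such that $u(t,x)\le n(1+|x|)^n$ on $[0,T]\times\R$. For each $\varphi\in C_c^\infty(\R)$ and $t\ge0$,
\[
\int_\R (u(t,x)-1)\varphi(x)\,dx=\int_0^t\!\!\int_\R\Big(\frac12u\varphi''+b(u)\varphi\Big)dx\,ds+\int_0^t\!\!\int_\R\sigma(u)\varphi\,W(ds,dx).
\]
\end{definition}

\begin{proposition}\label{wp}
Equation \eqref{she} has a unique solution. Its law is invariant under spatial translations.
\end{proposition}

For $\kappa<1$ this overlaps with \cite{JO}. We prove it in Section \ref{sec:remove}, after the tail estimates for the truncated equation.

\subsection{Truncation and scaling}
For an integer $N\ge1$ and $z>0$, set
\[
\beta_N(z)=\frac1N\,\frac{b(z\wedge e^N)}{z\wedge e^N},\qquad
\theta_N(z)=\frac1{N^{1/4}}\,\frac{\sigma(z\wedge e^N)}{z\wedge e^N},\qquad
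\omega=\omega_N=N^{(1-\kappa)/2},
\]
and let $\beta_N(z)=\theta_N(z)=0$ for $z\le0$. Note that $\omega N=N^r$ and $1\le r\le 3/2$. By \eqref{H1} and \eqref{H2}, we can fix $C_0\ge|a|+2\lambda$ such that, for all $N$, the maps $z\mapsto z\beta_N(z)$ and $z\mapsto z\theta_N(z)$ are Lipschitz with constant $C_0/2$ and
\[
|\beta_N|\le C_0,\qquad 0\le\theta_N\le C_0\omega^{-1/2}.
\]
Moreover, uniformly for $B$ in compact subsets of $(0,1)$,
\begin{equation}\label{coef}
\lim_{N\to\infty}\beta_N(e^{BN})=aB,\qquad\lim_{N\to\infty}\omega^{1/2}\theta_N(e^{BN})=\lambda B^{\kappa/4}.
\end{equation}

Let $u_N$ be the mild solution of \eqref{she} with $b(z)$ and $\sigma(z)$ replaced by $Nz\beta_N(z)$ and $N^{1/4}z\theta_N(z)$. These coefficients agree with $b$ and $\sigma$ on $[0,e^N]$. The field $U_N(t,x)=u_N(t/N,x/\sqrt N)$ starts from $1$ and solves
\begin{equation}\label{EN}
\partial_tU=\tfrac12\partial_x^2U+\beta_N(U)U+\theta_N(U)U\,\dot W
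\end{equation}
for a rescaled white noise, which we again denote by $W$. The Lipschitz theory \cite{Wa,Sh} applies to \eqref{EN}. Its solutions are unique, continuous for $t>0$, Markov, and covariant under spatial translations.

\section{Preliminaries on linear equations with random coefficients}\label{sec:lin}

We shall view \eqref{EN} as a linear equation. This section gives the estimates needed for that purpose, with constants that do not depend on $\omega\ge1$.

\subsection{Moment bounds and positivity}
Call a pair $(\beta,\theta)$ of predictable fields \emph{$\omega$-admissible} if $|\beta|\le C_0$ and $|\theta|\le C_0\omega^{-1/2}$. Such a pair is also $1$-admissible. Given an $\cF_0$-measurable $f$ and predictable $g_1,g_2$, consider
\begin{equation}\label{lin}
v(t,x)=P_tf(x)+\int_0^t\!\!\int_\R G_{t-s}(x-y)\Big[(\beta v+g_1)\,dy\,ds+(\theta v+\omega^{-1/2}g_2)\,W(ds,dy)\Big].
\end{equation}
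Solutions are taken in the class $\sup_{t\le T,\,x\in\R}e^{-|x|}\|v(t,x)\|_2<\infty$. A \emph{weight} is a positive function $w$ with $w(x)\le e^{|x-y|}w(y)$ for all $x,y$.

\begin{lemma}\label{basic}
Let $(\beta,\theta)$ be $\omega$-admissible, let $w$ be a weight and let $q\ge16$. Suppose that for all $s\le T$ and $x\in\R$ the variables $\sup_{[x,x+1]}|f|$, $g_1(s,x)$ and $g_2(s,x)$ have $L^{q\omega}$ norm at most $w(x)$. Then \eqref{lin} has a unique solution on $[0,T]$, and with $C=C(C_0,q)$,
\[
\Big\|\sup_{[0,T]\times[x,x+1]}|v|\Big\|_{q\omega}\le Ce^{CT}w(x).
\]
\end{lemma}

\begin{proof}
We use the method of \cite{FK}. For $m\ge2$, the Burkholder--Davis--Gundy inequality gives
\begin{equation}\label{bdg}
\Big\|\iint F\,dW\Big\|_m^2\le4m\iint\|F(s,y)\|_m^2\,dy\,ds .
\end{equation}
For $m\le q\omega$ we have $m\theta^2\le qC_0^2$. Also $\int G_s(y)e^{|y|}dy\le2e^{s/2}$ and $\int G_s(y)^2e^{2|y|}dy\le s^{-1/2}e^s$. Hence, for a large $\gamma=\gamma(C_0,q)$, the right-hand side of \eqref{lin} is $\frac12$-Lipschitz in $v$ for the norm $\sup_{t,x}e^{-\gamma t}\|v(t,x)\|_m/w(x)$. The choice $m=2$ and weight $e^{|x|}$ gives uniqueness. The choice $m=q\omega$ gives existence and $\|v(t,x)\|_{q\omega}\le Ce^{\gamma t}w(x)$.

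Lemma \ref{app} now bounds the supremum of $|v(t,\cdot)-P_tf|$. Finally, the supremum of $|P_tf|$ over $[0,T]\times[x,x+1]$ is at most $Ce^{2T}\sum_{j\in\mathbb Z}e^{-2|j|}\sup_{[x+j,x+j+1]}|f|$.
\end{proof}

We also use the positivity principle of Mueller \cite{Mu}, in the form for predictable coefficients given by Shiga \cite[Section 2]{Sh}: \emph{if $f\ge0$, $g_1\ge0$ and $g_2=0$, then $v\ge0$.} It extends from continuous $f$ and bounded $g_1$ to our setting by approximation. By linearity, $v$ is then nondecreasing in $f$, $g_1$ and $\beta$, for fixed $\theta$. Comparing with $\beta=-C_0$ and taking expectations, we obtain for deterministic $f$
\begin{equation}\label{mean}
\E v(t,x)\ge e^{-C_0t}\Big(P_tf(x)+\int_0^t\!\!\int_\R G_{t-s}(x-y)\,\E g_1(s,y)\,dy\,ds\Big).
\end{equation}

\begin{remark}\label{linearize}
A solution $U$ of \eqref{EN} solves \eqref{lin} with the $\omega$-admissible pair $(\beta_N(U),\theta_N(U))$ and $g_1=g_2=0$. In particular, for fixed $t$,
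\begin{equation}\label{crude}
\sup_{x\in\R}\Big\|\sup_{[0,tN]\times[x,x+1]}U_N\Big\|_{16}\le Ce^{CN}.
\end{equation}
The difference of two solutions of \eqref{EN} solves \eqref{lin} with a $1$-admissible pair, given by the difference quotients of the coefficients. Thus solutions of \eqref{EN} are nondecreasing in their initial data.
\end{remark}

\subsection{A Harnack-type inequality}
The next lemma relates local masses, local maxima and point values.

\begin{lemma}\label{harnack}
Let $v$ solve \eqref{lin} with an $\omega$-admissible pair and $g_1=g_2=0$. Assume that $f\ge0$ is deterministic and $f(x)=O(e^{|x|/2})$.

\noindent\emph{(i)} For $q\ge16$ we have $\|\sup_{[0,1]}v(1,\cdot)\|_{q\omega}\le C\int_\R f(y)e^{-|y|}dy$, with $C=C(C_0,q)$.

\noindent\emph{(ii)} There are $c_0,\rho\in(0,1)$, depending only on $C_0$ and with $1/\rho$ an integer, such that
\[
\PP\Big(\inf_{[0,\rho]}v(1,\cdot)\ge c_0\int_0^1f\Big)\ge c_0 .
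\]

\noindent\emph{(iii)} Suppose that $f$ is constant, and that either $v$ solves \eqref{EN} or $(\beta,\theta)$ is constant. Then for $p>0$ and $t\ge0$, with $C=C(C_0,p)$,
\[
\Big\|\sup_{[0,1]}v(t+1,\cdot)\Big\|_{p\omega}\le C\Big\|\int_0^1v(t,y)\,dy\Big\|_{p\omega}\le C^2\|v(t+1,0)\|_{p\omega}.
\]
\end{lemma}

\begin{proof}
\textit{Step 1: A pointwise bound.} We first show that
\begin{equation}\label{cd}
\|v(t,x)\|_{q\omega}\le CP_tf(x),\qquad 0<t\le1,
\end{equation}
an estimate of the type proved in \cite{CD}. The identity $G_{t-s}(x-y)G_s(y-z)=G_t(x-z)G_{s(t-s)/t}(y-z-\frac st(x-z))$ and Minkowski's inequality yield
\[
\int_\R G_{t-s}(x-y)^2P_sf(y)^2\,dy\le\big(s^{-1/2}+(t-s)^{-1/2}\big)P_tf(x)^2 .
\]
Let $v=\sum_{n\ge0}v_n$ be the Picard series, and set $\alpha_n(t)=\sup_x\|v_n(t,x)\|_{q\omega}^2/P_tf(x)^2$. Then $\alpha_0=1$, and \eqref{bdg} gives $\alpha_{n+1}(t)\le C\int_0^t(s^{-1/2}+(t-s)^{-1/2})\alpha_n(s)\,ds$. By induction $\alpha_n(t)\le C^nt^{n/2}/\sqrt{n!}$, and \eqref{cd} follows.

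\smallskip\noindent
\textit{Step 2: Proof of (i) and (ii).} Put $M=\int f(y)e^{-|y|}dy$. By \eqref{cd}, $\|v(s,y)\|_{q\omega}\le CMe^{|y|}$ for $s\in[\frac12,1]$. Restart the equation at time $\frac12$. On $[0,1]$, the function $P_{1/2}v(\frac12,\cdot)$ and its derivative are bounded by $C\int e^{-2|y|}v(\frac12,y)dy$. Lemma \ref{app} applies to the integral terms. This proves (i), and also
\begin{equation}\label{osc}
\E\sup_{x\in[0,\rho]}|v(1,x)-v(1,0)|\le CM\rho^{1/4},\qquad0<\rho\le1.
\end{equation}
For (ii), monotonicity and linearity let us assume that $f$ is supported in $[0,1]$ and has integral $1$. Then \eqref{mean}, \eqref{cd} and the Paley--Zygmund inequality give $\PP(v(1,0)\ge2c_0)\ge2c_0$ for some $c_0>0$. Choose $\rho$ so that the right-hand side of \eqref{osc} is at most $c_0^2$, and apply Markov's inequality.

\smallskip\noindent
\textit{Step 3: Proof of (iii).} Let $m=p\omega$ and $q=\max(p,16)$. By the Markov property and (i), the first norm in (iii) is at most $C\|\sum_je^{-|j|}\int_j^{j+1}v(t,y)dy\|_m$. These integrals all have the same law. The first inequality follows from Minkowski's inequality if $m\ge1$, and from the subadditivity of $z\mapsto z^m$ if $p\le m<1$. For the second, (ii) gives $\E[v(t+1,0)^m]\ge c_0^{m+1}\E[(\int_0^1v(t,y)dy)^m]$.
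\end{proof}

The constants $c_0$ and $\rho$ are fixed from now on.

\subsection{Comparison with the parabolic Anderson model}
For a constant $\vartheta>0$, let $Z^{\vartheta,f}$ solve $\partial_tZ=\frac12\partial_x^2Z+\vartheta Z\dot W$ with initial condition $f$. The following lemma is a variant of the moment comparison theorems of \cite{CFG,JKM}. We include a proof because we need random coefficients and moments of order less than one.

\begin{lemma}\label{convex}
Let $v$ solve \eqref{lin} with $\beta=g_1=g_2=0$ and a bounded deterministic $f\ge0$. Assume that $\vartheta_-\le\theta\le\vartheta_+$ for two positive constants $\vartheta_\pm$. Let $\ell$ be evaluation at a point or integration over a bounded interval. Then for all $m,T>0$, the number $\|\ell(v(T))\|_m$ lies between $\|\ell(Z^{\vartheta_-,f}(T))\|_m$ and $\|\ell(Z^{\vartheta_+,f}(T))\|_m$.
\end{lemma}

\begin{proof}
Enlarge the filtration by a white noise $\widetilde W$ independent of $\cF_\infty$. By L\'evy's characterization, $\vartheta_+dW^+=\theta\,dW+(\vartheta_+^2-\theta^2)^{1/2}d\widetilde W$ defines a white noise $W^+$. Let $Z^+$ be the version of $Z^{\vartheta_+,f}$ that it drives. Conditioning on $\cF_\infty$ annihilates integrals against $\widetilde W$ and commutes with integrals against $W$, as one checks on elementary integrands. Hence $\E[Z^+|\cF_\infty]$ solves the same equation as $v$, and it equals $v$ by uniqueness.

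Next let $\eta=\vartheta_-/\theta$, and set
\[
dW^-=\eta\,dW+(1-\eta^2)^{1/2}d\widetilde W,\qquad dW^\perp=(1-\eta^2)^{1/2}dW-\eta\,d\widetilde W .
\]
These are independent white noises in the enlarged filtration, and $\theta\,dW=\vartheta_-dW^-+(\theta^2-\vartheta_-^2)^{1/2}dW^\perp$. Their increments after any time $s$ are independent of the enlarged past at time $s$. Therefore conditioning on $W^-$ annihilates integrals against $W^\perp$ and commutes with integrals against $W^-$. It follows that $\E[v|W^-]$ is the version of $Z^{\vartheta_-,f}$ driven by $W^-$.

The function $z\mapsto z^m$ is convex or concave on $[0,\infty)$, so the conditional Jensen inequality completes the proof.
\end{proof}

\section{Asymptotics of the moments on short time intervals}\label{sec:mom}

We now study \eqref{EN} over a time $T_N$ with $T_N/N\to\delta>0$. We treat two choices of an initial shape $f$ and an observable $\ell$ together:
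\begin{equation}\label{cases}
f=1,\quad\ell(v)=v(0);\qquad\text{or}\qquad f=\1_{[0,\rho]},\quad\ell(v)=\int_{-N^2}^{N^2}v(x)\,dx .
\end{equation}
The first will serve for the upper bound and the second for the lower bound.

We quote two results on the linear model. Write $Z=Z^{1,1}$. Ghosal and Lin \cite[Theorem 1.1]{GL}, building on Das and Tsai \cite{DT}, proved that
\begin{equation}\label{GL}
\lim_{s\to\infty}\frac1s\log\E[Z(s,0)^p]=\frac{p^3-p}{24}\qquad\text{for every real }p>0 .
\end{equation}
X.~Chen \cite{Ch1,Ch2} had proved this for integer $p$, together with the following limit along the integers:
\begin{equation}\label{chen}
\lim_{m\to\infty}\frac1{m^3}\log\E[Z(s,0)^m]=\frac s{24}\qquad\text{for every }s>0 .
\end{equation}

\begin{lemma}\label{pam}
Let $0<\mu\le C_0$, $p>0$, $\vartheta=\mu\omega^{-1/2}$ and $T_N/N\to\delta>0$. In both cases of \eqref{cases},
\[
\lim_{N\to\infty}\frac1N\log\big\|\ell(Z^{\vartheta,f}(T_N))\big\|_{p\omega}=\frac{\delta\mu^4}{24}\big(p^2-\1_{\{\kappa=1\}}\big).
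\]
\end{lemma}

\begin{proof}
\textit{Step 1: The first case.} By scaling, $Z^{\vartheta,1}(T_N,0)$ has the law of $Z(s_N,0)$, where $s_N=\vartheta^4T_N\sim\mu^4\delta N^\kappa$. If $\kappa=1$, then $\omega=1$ and the claim is \eqref{GL}.

Let $\kappa<1$, and set $\psi_m(s)=\log\E[Z(s,0)^m]$ for integer $m$. The Feynman--Kac formula of \cite{BC} states that $\E\prod_{i\le m}Z(s,x_i)=\E\exp(\sum_{i<j}\int_0^s\delta_0(X_i-X_j))$, where the $X_i$ are independent Brownian motions started at the $x_i$. Thus $\psi_m$ is nondecreasing. By H\"older's inequality this expression is at most $e^{\psi_m(s)}$, so the Markov property shows that $\psi_m$ is subadditive. Together with \eqref{GL}, this gives for every $\varepsilon>0$
\[
s\,\frac{m^3-m}{24}\le\psi_m(s)\le\Big(\frac s\varepsilon+1\Big)\psi_m(\varepsilon).
\]
By \eqref{chen}, $\psi_m(s)\sim sm^3/24$ as $m\to\infty$, uniformly for $s$ bounded away from $0$. Since $\|\cdot\|_m$ increases with $m$, the same holds for real $m$. Taking $m=p\omega\to\infty$ and $s=s_N$ proves the claim.

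\smallskip\noindent
\textit{Step 2: The second case.} Reversing time in the Wiener chaos expansion shows that $\int_\R Z^{\vartheta,f}(T,x)dx$ has the law of $\int_0^\rho Z^{\vartheta,1}(T,y)dy$. Cover $[0,1]$ by $1/\rho$ translates of $[0,\rho]$ and apply Lemma \ref{harnack}(iii). We find that the $L^{p\omega}$ norm of this variable is comparable to $\|Z^{\vartheta,1}(T+1,0)\|_{p\omega}$, uniformly in $N$ and $T$. By Lemma \ref{basic} with $w(x)=e^{1-|x|}$, the contribution of $\{|x|>N^2\}$ at time $T_N$ has norm at most $Ce^{CN-N^2}$. The claim thus follows from Step 1.
\end{proof}

The next proposition transfers these asymptotics to the nonlinear equation.

\begin{proposition}\label{step}
Let $\cK\subset(0,1)\times(0,\infty)$ be compact. There are $\delta_0,C>0$ with the following property. Let $(B,p)\in\cK$ and $T_N/N\to\delta\in(0,\delta_0]$, let $(f,\ell)$ be as in \eqref{cases}, and let $U$ solve \eqref{EN} with initial condition $e^{BN}f$. Then
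\[
\limsup_{N\to\infty}\Big|\frac1{N^r}\log\E\big[\ell(U(T_N))^{p\omega}\big]-pB-\delta\cH(B,p)\Big|\le C\delta^{3/2}.
\]
\end{proposition}

\begin{proof}
All constants in this proof are uniform over $\cK$ and do not depend on $\delta$. Set $\varepsilon=\sqrt\delta$ and $V=e^{-BN}U$. Then $V$ solves \eqref{lin} with initial condition $f$ and the pair $(\beta,\theta)=(\beta_N(U),\theta_N(U))$.

\smallskip\noindent
\textit{Step 1: Freezing the coefficients.} Let $S$ be the predictable set $\{e^{-\varepsilon N}\le V\le e^{\varepsilon N}\}$. Define an $\omega$-admissible pair by
\[
(\hat\beta,\hat\theta)=(\beta,\theta)\ \text{ on }S,\qquad
(\hat\beta,\hat\theta)=(aB,\ \omega^{-1/2}\lambda B^{\kappa/4})\ \text{ on }S^c .
\]
If $\delta_0$ is small and $N$ is large, \eqref{coef} shows that everywhere
\[
|\hat\beta-aB|\le C\varepsilon,\qquad|\omega^{1/2}\hat\theta-\lambda B^{\kappa/4}|\le C\varepsilon .
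\]
Let $v$ and $v^0$ solve \eqref{lin} from $f$, with $g_1=g_2=0$ and the pairs $(\hat\beta,\hat\theta)$ and $(0,\hat\theta)$ respectively. Monotonicity in the drift gives
\[
e^{(aB-C\varepsilon)t}v^0(t,x)\le v(t,x)\le e^{(aB+C\varepsilon)t}v^0(t,x).
\]
Apply Lemma \ref{convex} to $v^0$, and then Lemma \ref{pam} with $\mu=\lambda B^{\kappa/4}\pm C\varepsilon$. Since $aB+\frac{\lambda^4}{24}B^\kappa(p^2-\1_{\{\kappa=1\}})=\cH(B,p)/p$, we obtain
\begin{equation}\label{frozen}
\limsup_{N\to\infty}\Big|\frac1N\log\|\ell(v(T_N))\|_{p\omega}-\frac{\delta\cH(B,p)}p\Big|\le C\varepsilon\delta .
\end{equation}

\smallskip\noindent
\textit{Step 2: The error.} The difference $V-v$ solves \eqref{lin} with the pair $(\hat\beta,\hat\theta)$, zero initial condition, $g_1=(\beta-\hat\beta)V$ and $g_2=\omega^{1/2}(\theta-\hat\theta)V$. Both terms vanish on $S$, so
\[
|g_i|\le2C_0V\1_{S^c}\le2C_0e^{-\varepsilon N}(1+V^2),\qquad i=1,2 .
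\]
Fix $q\ge16$ larger than every $p$ occurring in $\cK$. Lemma \ref{basic} gives $\|V(s,x)\|_{2q\omega}\le Ce^{CT_N}$ for $s\le T_N$. A second application, with a constant weight, yields
\[
\limsup_{N\to\infty}\frac1N\log\|\ell(V(T_N))-\ell(v(T_N))\|_{q\omega}\le C\delta-\sqrt\delta .
\]
If $\delta_0$ is small, the right-hand side is less than $\delta\cH(B,p)/p-C\varepsilon\delta$. Hence \eqref{frozen} also holds for $V$. Multiplying by $p$ and recalling that $\omega N=N^r$ finishes the proof.
\end{proof}

We now turn moments into transition probabilities. We say that $U$ \emph{has level $B$ at $(s,j)$} if $U(s,\cdot)\ge e^{BN}$ on $[j,j+\rho]$.

\begin{corollary}\label{trans}
Let $\cK\subset(0,1)\times(0,\infty)$ be compact. There are $\delta_0,C_1>0$ such that the following holds for $(B,p)\in\cK$ and $T_N/N\to\delta\in(0,\delta_0]$.

\noindent\emph{(i)} If $U$ solves \eqref{EN} from the constant $e^{BN}$, then for every $A\in\R$
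\[
\limsup_{N\to\infty}\frac1{N^r}\log\PP\Big(\sup_{[0,1]}U(T_N,\cdot)\ge\tfrac12e^{AN}\Big)\le-p(A-B)+\delta\cH(B,p)+C_1\delta^{3/2}.
\]

\noindent\emph{(ii)} Let $U$ solve \eqref{EN} from $e^{BN}\1_{[0,\rho]}$, and set $\nu=\partial_p\cH(B,p)$. Let $E_N$ be the event that $U$ has level $B+\delta\nu-C_1\delta^{5/4}$ at $(T_N,j)$ for some integer $|j|\le N^2$. Then
\[
\liminf_{N\to\infty}\frac1{N^r}\log\PP(E_N)\ge-\delta\big(p\nu-\cH(B,p)\big)-C_1\delta^{5/4}.
\]
\end{corollary}

\begin{proof}
Item (i) follows from Chebyshev's inequality, Lemma \ref{harnack}(iii) and Proposition \ref{step}.

For (ii), take the second observable in \eqref{cases} and set $Y=N^{-1}\log\ell(U(T_N-1))-B$ and $\zeta=\delta^{1/4}$. Apply Proposition \ref{step} on a compact neighborhood of $\cK$, and expand $\cH(B,\cdot)$ around $p$. For $\xi\in\{-\zeta,0,\zeta\}$ and large $N$, this gives
\[
\Big|\frac1{N^r}\log\E e^{(p+\xi)N^rY}-\delta\cH(B,p)-\delta\nu\xi\Big|\le C_2\delta\zeta^2 .
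\]
Let $M=2C_2+1$. On the event $\{\pm(Y-\delta\nu)>M\delta\zeta\}$ we have $1\le\exp(N^r[\pm\zeta(Y-\delta\nu)-M\delta\zeta^2])$. Each of these two events therefore contributes at most a fraction $e^{-\delta\zeta^2N^r}$ of $\E e^{pN^rY}$. Consequently, for large $N$,
\[
\PP\big(|Y-\delta\nu|\le M\delta\zeta\big)\ge\tfrac12\exp\Big(N^r\big[\delta\cH(B,p)-C_2\delta\zeta^2-p\delta(\nu+M\zeta)\big]\Big).
\]
On this event, one of the $2N^2$ unit intervals $[j,j+1]\subset[-N^2,N^2]$ carries mass at least $e^{(B+\delta\nu-M\delta\zeta)N}/(2N^2)$ at time $T_N-1$. The Markov property and Lemma \ref{harnack}(ii) now give (ii).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We first prove matching tail bounds for the truncated solution $U_N$. We then remove the truncation and derive the spatial growth. The time $t>0$ is fixed throughout.

\subsection{Lower bound for the truncated equation}
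Corollary \ref{trans} applies only at positive levels. The following lemma allows us to reach them.

\begin{lemma}\label{ignite}
For each $K\ge1$ there is a constant $C_K$ with the following property. Let $0\le k\le N$, and let $U$ solve \eqref{EN} from $e^{kK}\1_{[0,\rho]}$. Then
\[
\PP\Big(\inf_{[0,\rho]}U(2,\cdot)\ge e^{(k+1)K}\Big)\ge\exp\Big(-C_K\sqrt N\,(k+1)^{-\kappa/2}\Big).
\]
\end{lemma}

\begin{proof}
Let $V=e^{-kK}U$, $(\beta,\theta)=(\beta_N(U),\theta_N(U))$ and $D=[0,1]\times[0,\rho]$. Choose $c_1\in(0,1)$ such that $e^{-C_0}P_s\1_{[0,\rho]}(y)\ge2c_1$ for $(s,y)\in D$. By the positivity of $\sigma$ and \eqref{H2}, $\sigma(z)\ge cz(\log(e+z))^{\kappa/4}$ for $z\ge c_1$. Hence
\[
\theta\ge cN^{-1/4}(k+1)^{\kappa/4}\qquad\text{on }\{V\ge c_1\}.
\]

For $M\ge1$, set $g=M\1_D\1_{\{V\ge c_1\}}$ and $\phi=g/(\theta V)$, with $\phi=0$ where $g=0$. Define $d\QQ/d\PP=\exp(\iint\phi\,dW-\frac12\iint\phi^2)$. Since $\phi^2\le CM^2\sqrt N(k+1)^{-\kappa/2}\1_D$, we have
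\begin{equation}\label{density}
\E\big[(d\QQ/d\PP)^2\big]\le\exp\big(CM^2\sqrt N(k+1)^{-\kappa/2}\big).
\end{equation}
By Girsanov's theorem, under $\QQ$ the field $V$ solves \eqref{lin} with the pair $(\beta,\theta)$, $g_1=g$, $g_2=0$ and a $\QQ$-white noise.

Let $V^0$ solve the same linear equation with $g_1=0$, so that $V\ge V^0$. On $D$ we have $\E_\QQ V^0\ge2c_1$ by \eqref{mean}, and $\E_\QQ[(V^0)^2]\le C$ by Lemma \ref{basic}. The Paley--Zygmund inequality gives $\QQ(V(s,y)\ge c_1)\ge c_2$ on $D$. Here $c_2$, like $c_3$ and $c_4$ below, does not depend on $M$, $k$ or $N$.

Now put $X=\int_0^1V(1,x)dx$. By \eqref{mean}, $\E_\QQ X\ge2c_3M$, and by Lemma \ref{basic}, $\E_\QQ X^2\le CM^2$. Thus $\QQ(X\ge c_3M)\ge c_4$. The Cauchy--Schwarz inequality and \eqref{density} yield
\[
\PP(X\ge c_3M)\ge c_4^2\exp\big(-CM^2\sqrt N(k+1)^{-\kappa/2}\big).
\]
Choose $M$ with $c_0c_3M\ge e^K$, and apply Lemma \ref{harnack}(ii) at time $1$. The factor $c_0c_4^2$ can be absorbed in $C_K$, because $\sqrt N(k+1)^{-\kappa/2}\ge1/\sqrt2$.
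\end{proof}

\begin{proposition}\label{lower}
For $0<A<1$,
\[
\liminf_{N\to\infty}N^{-r}\log\PP\big(U_N(tN,0)>e^{AN}\big)\ge-I(t)A^r .
\]
\end{proposition}

\begin{proof}
\textit{Step 1: The optimal path.} Fix $A'\in(A,1)$. Define $B$ and $p$ on $(0,t]$ by
\[
B'(s)=\Big(\bar a+\frac{\lambda^4r^2}8I(s)^2\Big)B(s),\qquad B(t)=A',\qquad p(s)=rI(s)B(s)^{r-1}.
\]
Since $I'<0$, we have $\bar a+\lambda^4r^2I^2/24>0$. Hence $B$ is increasing, with values in $(0,A']$. As $s\to0$, $B'/B=3/(2rs)+O(1)$. Because $3/(2r)\ge1$, there is a $\Gamma\ge1$ with $B(s)\le\Gamma s$ on $(0,t]$.

We have $p(s)=\partial_B\Phi(s,B(s))$, and $B'=\partial_p\cH(B,p)$ since $\kappa+2(r-1)=1$. So \eqref{HJ} gives, for $0<\tau<t$,
\begin{equation}\label{action}
\int_\tau^t\big(pB'-\cH(B,p)\big)ds=\Phi(t,A')-\Phi(\tau,B(\tau))\le I(t)(A')^r .
\end{equation}

\smallskip\noindent
\textit{Step 2: Reaching level $B(\tau)$.} Let $\tau<\min(t,1)$ and $n=\lfloor\tau N/2\rfloor$. Apply Lemma \ref{ignite} with $K=3\Gamma$ and $k=0,\dots,n-1$, using the Markov property and monotonicity in the initial data. For large $N$ we have $nK\ge B(\tau)N$. Thus $U_N$ has level $B(\tau)$ at $(2n,0)$ with probability at least
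\begin{equation}\label{first}
\exp\big(-C\sqrt N\,n^{1-\kappa/2}\big)\ge\exp\big(-C\tau^{1/2}N^r\big),
\end{equation}
where $C$ does not depend on $\tau$.

\smallskip\noindent
\textit{Step 3: Following the path.} Let $\cK$ be a compact neighborhood in $(0,1)\times(0,\infty)$ of the curve $\{(B(s),p(s)):\tau\le s\le t\}$, and let $C_1$ be given by Corollary \ref{trans}. For a large integer $d$, put $\delta=(t-\tau)/d$, $p_i=p(\tau+i\delta)$ and
\[
B_0=B(\tau),\qquad B_{i+1}=B_i+\delta\,\partial_p\cH(B_i,p_i)-C_1\delta^{5/4}.
\]
This is an Euler scheme with local error $O(\delta^{5/4})$. By the discrete Gronwall lemma, for large $d$ we have $(B_i,p_i)\in\cK$ and $|B_i-B(\tau+i\delta)|\le C\delta^{1/4}$ for all $i\le d$. In particular $B_d>A$.

Starting at time $2n$, apply Corollary \ref{trans}(ii) $d$ times with $T_N=(tN-2n)/d$. At each step we use the Markov property, monotonicity and translation invariance. If all steps succeed, then $U_N(tN,j)>e^{AN}$ for some integer $|j|\le dN^2$. The law of $U_N(tN,j)$ does not depend on $j$, so with \eqref{first} we obtain
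\[
\liminf_{N\to\infty}\frac{\log\PP(U_N(tN,0)>e^{AN})}{N^r}\ge-C\tau^{1/2}-\delta\sum_{i<d}\big(p_i\partial_p\cH-\cH\big)(B_i,p_i)-C_1t\delta^{1/4}.
\]
As $d\to\infty$, the Riemann sum converges to the integral in \eqref{action}. It remains to let $\tau\to0$ and then $A'\to A$.
\end{proof}

\subsection{Upper bound for the truncated equation}
We prove this bound uniformly in time, as required for the construction of $u$.

\begin{proposition}\label{upper}
For $0<A\le\frac12$,
\[
\limsup_{N\to\infty}N^{-r}\log\PP\Big(\sup_{[0,tN]\times[0,1]}U_N>e^{AN}\Big)\le-I(t)A^r .
\]
\end{proposition}

\begin{proof}
For a sequence of events write $\cR(E_N)=-\limsup_NN^{-r}\log\PP(E_N)$. The value of $\cR$ on a finite union is the minimum of its values on the members.

Fix small $\tau,B_0>0$ and set $\Psi(s,B)=\Phi(s+\tau,B)$. On $[0,t]\times[B_0,\frac12]$, this function is smooth, decreasing in $s$, increasing and convex in $B$, and it solves \eqref{HJ}. Let $\delta=t/d$ for a large integer $d$. In Steps 2 and 3, constants may depend on $t,\tau,B_0$ but not on $d$. Set
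\[
X_k=\sup_{x\in[0,1]}U_N(k\delta N,x),\qquad S_k=\sup_{|x|\le N^2}U_N(k\delta N,x).
\]
By stationarity and a union bound, $\cR(S_k>e^{BN})=\cR(X_k>e^{BN})$.

\smallskip\noindent
\textit{Step 1: Localization.} Let $\widehat U$ solve \eqref{EN} from time $k\delta N$ with data $U_N(k\delta N,\cdot)\1_{[-N^2,N^2]}$. By Remark \ref{linearize}, Lemma \ref{basic} applies to $U_N-\widehat U$ with $\omega=1$ and $w(x)=Ce^{CN+|x|-N^2}$. So, outside an event of probability at most $e^{-N^2}$ for large $N$, we have $U_N\le\widehat U+1$ on $Q_k=[k\delta N,(k+1)\delta N]\times[0,1]$. Since $r<2$, this exceptional event has $\cR=\infty$. Outside it, monotonicity gives
\begin{equation}\label{dominate}
S_k\le e^{BN}\quad\Longrightarrow\quad U_N\le U^B+1\ \text{ on }Q_k ,
\end{equation}
where $U^B$ solves \eqref{EN} from the constant $e^{BN}$ at time $k\delta N$. Note that $U^B$ is independent of $\cF_{k\delta N}$.

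\smallskip\noindent
\textit{Step 2: Induction on $k$.} We show that, for a suitable $C_3$, large $d$ and all $k\le d$,
\begin{equation}\label{induct}
\cR(X_k>e^{A'N})\ge\Psi(k\delta,A')-e_k\quad\text{for }A'\in[B_0,\tfrac12],\qquad e_k=\Psi(0,B_0)+C_3k\delta^{3/2}.
\end{equation}
This holds for $k=0$, since $X_0=1$. Assume it for some $k<d$ and fix $A'$. The event $\{S_k>e^{A'N}\}$ already satisfies the bound required at step $k+1$, because $\Psi$ decreases in time.

Split its complement along a grid $B_0<B_1<\dots<B_J=A'$ of mesh at most $\delta^2$. That is, let $F_0=\{S_k\le e^{B_0N}\}$ and $F_i=\{e^{B_{i-1}N}<S_k\le e^{B_iN}\}$. Then $\cR(F_i)\ge\Psi(k\delta,B_i)-e_k-C\delta^2$. For $i\ge1$ this follows from \eqref{induct}, and for $i=0$ the right-hand side is negative. By \eqref{dominate}, independence and Corollary \ref{trans}(i),
\begin{equation}\label{cell}
\cR\big(F_i\cap\{X_{k+1}>e^{A'N}\}\big)\ge\Psi(k\delta,B_i)+p(A'-B_i)-\delta\cH(B_i,p)-e_k-C\delta^{3/2}.
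\end{equation}
We use this with $p=p_*$ or $p=p_*+1$, where $p_*=\partial_B\Psi(k\delta,A')$. These values stay in a compact subset of $(0,\infty)$ that does not depend on $d$. By convexity,
\[
\Psi(k\delta,B_i)+p_*(A'-B_i)\ge\Psi(k\delta,A').
\]

If $A'-B_i\le\sqrt\delta$, take $p=p_*$. Then $\cH(B_i,p_*)\le\cH(A',p_*)+C\sqrt\delta$, and $\cH(A',p_*)=-\partial_s\Psi(k\delta,A')$ by \eqref{HJ}. So the right-hand side of \eqref{cell} is at least $\Psi((k+1)\delta,A')-e_k-C\delta^{3/2}$.

If $A'-B_i>\sqrt\delta$, take $p=p_*+1$. The right-hand side of \eqref{cell} is then at least $\Psi(k\delta,A')+\sqrt\delta-C\delta-e_k$, which exceeds $\Psi((k+1)\delta,A')-e_k$ for large $d$. None of these constants depends on $C_3$, so the induction closes for $C_3$ large.

\smallskip\noindent
\textit{Step 3: Intermediate times.} Let $0<\zeta<A-B_0$, and choose $q\ge16$ with $q\zeta/2\ge I(t)A^r$. Lemma \ref{basic} gives $\|\sup_{Q_k}U^{A-\zeta}\|_{q\omega}\le Ce^{(A-\zeta+C\delta)N}$, with $C=C(C_0,q)$. For $d$ so large that $C\delta\le\zeta/2$, Chebyshev's inequality yields $\cR(\sup_{Q_k}U^{A-\zeta}\ge\frac12e^{AN})\ge I(t)A^r$. Combining this with \eqref{dominate} and \eqref{induct}, we get
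\[
\cR\Big(\sup_{[0,tN]\times[0,1]}U_N>e^{AN}\Big)\ge\min\Big\{I(t)A^r,\ I(t+\tau)(A-\zeta)^r-I(\tau)B_0^r-C_3t\sqrt\delta\Big\}.
\]
Let $d\to\infty$, then $B_0\to0$, and finally $\zeta,\tau\to0$.
\end{proof}

\subsection{Removal of the truncation}\label{sec:remove}

\begin{proof}[Proof of Proposition \ref{wp} and of \eqref{tail}]
\textit{Step 1: Convergence.} Consider the difference $D(s,x)=(u_{N+1}-u_N)(s/N,x/\sqrt N)$. In these variables the coefficients of both equations are $C_0$-Lipschitz, and they agree on $[0,e^N]$. Hence $D$ solves \eqref{lin} with $\omega=1$, $f=0$ and $|g_i|\le2C_0U_N\1_{\{U_N>e^N\}}$.

Let $\tau_N$ be the first time at which $\max_{|x|\le2N^2}U_N(\cdot,x)$ reaches $e^N$. Multiplying $g_1,g_2$ by $\1_{[0,\tau_N]}$ does not change $D$ up to time $\tau_N$. By \eqref{crude}, Lemma \ref{basic} applies to the modified equation with $w(x)=Ce^{CN+|x|-2N^2}$. For large $N$ it follows that
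\[
\PP\Big(\sup_{[0,t]\times[-N,N]}|u_{N+1}-u_N|>e^{-N}\Big)\le\PP(\tau_N\le tN)+e^{-N^2}.
\]
By stationarity and Proposition \ref{upper} with $A=\frac12$, the right-hand side is at most $\exp(-(I(t)+o(1))(N/2)^r)$. This is summable for every $t$. Therefore $u_N$ converges almost surely, locally uniformly, to a continuous, adapted, nonnegative field $u$. The pair $(u,u_N)$ is stationary in space, and
\begin{equation}\label{close}
\PP\Big(\sup_{[0,t]\times[0,1]}|u-u_N|>1\Big)\le\exp\big(-(I(t)+o(1))(N/2)^r\big).
\end{equation}

\smallskip\noindent
\textit{Step 2: Tails and existence.} Given a large $h$, take $N=\lceil4h\rceil$, and apply Propositions \ref{lower} and \ref{upper} with $A$ arbitrarily close to $\frac14$. The error \eqref{close} is negligible at this scale. We obtain \eqref{tail} for $u$, and also
\begin{equation}\label{suptail}
\lim_{h\to\infty}h^{-r}\log\PP\Big(\sup_{[0,t]\times[0,1]}u>e^h\Big)=-I(t).
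\end{equation}
Since $r\ge1$, \eqref{suptail} and the Borel--Cantelli lemma show that $u$ has polynomial growth on $[0,t]\times\R$. Each $u_N$ satisfies the weak form of its equation, and locally uniform convergence lets us pass to the limit in probability. So $u$ is a solution.

\smallskip\noindent
\textit{Step 3: Uniqueness.} Let $\tilde u$ be any solution, and let $\tilde\tau_n$ be the infimum of the times $s$ at which $\tilde u(s,x)>n(1+|x|)^n$ for some $x$. Then $\tilde\tau_n\to\infty$ almost surely. Up to time $\tilde\tau_n$, the field $\tilde u$ satisfies the mild equation with integrands cut off at $\tilde\tau_n$. Indeed, the difference of the two sides solves the deterministic heat equation with zero data, and it grows at most exponentially by Lemma \ref{app}.

Consequently, up to time $N\tilde\tau_n$, the field $(\tilde u-u_N)(s/N,x/\sqrt N)$ coincides with a solution of \eqref{lin} with $\omega=1$ and $f=0$. The corresponding $g_i$ are bounded by $C\tilde u\log(e+\tilde u)\1_{\{\tilde u>e^N\}}$ before that time and vanish afterwards. For large $N$ they vanish on $\{|x|\le N^2\}$, and so they are bounded by $C_ne^{|x|-N^2/2}$. Lemma \ref{basic} gives
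\[
\big\|(\tilde u-u_N)(t,x)\1_{\{t<\tilde\tau_n\}}\big\|_2\le C_n\exp\big(CN+\sqrt N|x|-N^2/2\big).
\]
Letting $N\to\infty$ and then $n\to\infty$ shows that $\tilde u=u$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{moments}]
Write $\E[u(t,x)^m]=m\int_\R e^{mh}\,\PP(u(t,x)>e^h)\,dh$. When $r=1$, item (ii) follows directly from \eqref{tail}. When $r>1$, Laplace's method gives $\log\E[u(t,x)^m]\sim\sup_{h>0}(mh-I(t)h^r)$ as $m\to\infty$, which is item (i).
\end{proof}

\subsection{Spatial growth by localization}

\begin{proof}[Proof of \eqref{space}]
The maximum in \eqref{space} increases with $R$, so it suffices to let $R$ run through the powers of $2$.

\smallskip\noindent
\textit{Step 1: Upper bound.} Let $\xi>I(t)^{-1/r}$. By stationarity and \eqref{suptail},
\[
\PP\Big(\log\max_{|x|\le R}u(t,x)>\xi(\log R)^{1/r}\Big)\le R^{1-I(t)\xi^r+o(1)}.
\]
This is summable along the powers of $2$, and the Borel--Cantelli lemma applies.

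\smallskip\noindent
\textit{Step 2: Lower bound.} Choose $\xi$ such that $\gamma=I(t)\xi^r$ lies in $(2^{-r},1)$. Put $N=\lceil4\xi(\log R)^{1/r}\rceil$, and let $x_j=2jN^2$ for $1\le j\le R/(2N^2)$. There are $R^{1+o(1)}$ such points.

Let $V_j$ solve \eqref{EN} from the constant $1$, with the noise term multiplied by the indicator of $\{|x-x_j|<N^2\}$. The fields $V_j$ are independent, since they depend on the noise in disjoint strips. The difference $U_N-V_j$ solves \eqref{lin} with $\omega=1$, $f=g_1=0$ and $|g_2|\le C_0U_N\1_{\{|x-x_j|\ge N^2\}}$. By \eqref{crude} and Lemma \ref{basic} with $w(x)=Ce^{CN+|x-x_j|-N^2}$, we have for large $N$
\begin{equation}\label{indep}
\PP\big(|U_N-V_j|(tN,x_j)>1\big)\le e^{-N^2}.
\end{equation}
Since $r<2$, this bound is smaller than every power of $1/R$.

Proposition \ref{lower} and \eqref{indep} give $\PP(V_j(tN,x_j)>e^{N/4}+2)\ge R^{-\gamma+o(1)}$. We now use independence, then \eqref{indep}, and then \eqref{close} at the points $x_j/\sqrt N\in[0,R]$. This yields
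\[
\PP\Big(\max_{|x|\le R}u(t,x)\le e^{N/4}\Big)\le\exp\big(-R^{1-\gamma+o(1)}\big)+Re^{-N^2}+R^{1-2^r\gamma+o(1)}.
\]
The right-hand side is summable along the powers of $2$. Hence the lower limit in \eqref{space} is at least $\xi$ almost surely. Letting $\xi$ increase to $I(t)^{-1/r}$ completes the proof of Theorem \ref{main}.
\end{proof}

\section{Appendix}

\begin{lemma}\label{app}
Let $m\ge16$, let $w$ be a weight, and let $F_1,F_2$ be predictable fields with $\|F_1(s,y)\|_m+\sqrt m\,\|F_2(s,y)\|_m\le w(y)$ for $s\le T$. Set
\[
J(t,x)=\int_0^t\!\!\int_\R G_{t-s}(x-y)\big[F_1\,dy\,ds+F_2\,W(ds,dy)\big].
\]
Then, with a universal constant $C$, for all $x\in\R$, $t\le T$ and $0<\eta\le1$,
\[
\Big\|\sup_{[0,T]\times[x,x+1]}|J|\Big\|_m\le Ce^{CT}w(x),\qquad
\Big\|\sup_{y\in[x,x+\eta]}|J(t,y)-J(t,x)|\Big\|_m\le C\eta^{1/4}e^{CT}w(x).
\]
\end{lemma}

\begin{proof}
For $0<h\le1$ the heat kernel satisfies
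\begin{align*}
|G_s(y+h)-G_s(y)|&\le C(h^2/s)^{1/5}\big(G_{2s}(y+h)+G_{2s}(y)\big),\\
|G_{s+h}(y)-G_s(y)|&\le C(h/s)^{1/5}\big(G_{2(s+h)}(y)+G_{2s}(y)\big).
\end{align*}
Each bound is trivial when the ratio in it exceeds $1$, and follows from the mean value theorem otherwise. Moreover, $\int G_{2s}(y)e^{|y|}dy\le Ce^{Cs}$ and $\int G_{2s}(y)^2e^{2|y|}dy\le Cs^{-1/2}e^{Cs}$. Since $s^{-2/5-1/2}$ is integrable at $0$, Minkowski's inequality and \eqref{bdg} give
\[
\|J(t,y)-J(t',y')\|_m\le Ce^{CT}w(x)\big(|t-t'|^{1/5}+|y-y'|^{2/5}\big)
\]
for $y,y'\in[x,x+1]$ and $t,t'\le T$ with $|t-t'|\le1$.

Now apply Kolmogorov's criterion, on unit squares for the first bound (recall that $J(0,\cdot)=0$) and in the space variable for the second. Its constants are uniform in $m\ge16$, because $\frac15>\frac2{16}$ and $\frac25-\frac1{16}>\frac14$.
\end{proof}

\end{document}
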